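\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Pure Nash Equilibria in Resource Graph Games\\ with Restricted Strategy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a resource graph game, players choose sets of resources, and the cost of a resource may depend on the loads of other resources. Harks, Klimm and Matuschke determined the sets of cost functions that guarantee a pure Nash equilibrium when strategy spaces are arbitrary. We determine these sets for every class of strategy spaces that contains the partition matroids with parts of size at most two. We assume that the set of cost functions is closed under composition, positive scaling, and the addition of constants.
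\begin{enumerate}
\item For unweighted players on matroids, there are exactly two maximal sets. One is the known set with linear and symmetric interactions. In the other, resources are grouped into pools, and the cost of a resource is a constant plus a regular function of the total load of its pool. The second set guarantees equilibria if and only if all strategy spaces in the class are generalized matroids.
\item For weighted players and continuous costs, generalized matroids admit exactly two sets beyond the known affine and exponential ones: separable nondecreasing costs and separable nonincreasing costs. Every other class admits none.
\item For weighted players with arbitrary strategy spaces, we remove the continuity assumption from the known characterization, using closure under composition only. For matroids, continuity cannot be removed.
\end{enumerate}
\end{abstract}

\section{Introduction}

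Congestion games describe selfish agents who share resources, and they owe much of their appeal to the existence of pure Nash equilibria. They assume that the cost of a resource depends on its own load only. This assumption fails for roads that meet at a junction and for links that share a channel. The \emph{resource graph games} of Jiang, Chan and Leyton-Brown~\cite{JCL17} drop it. Each player selects a set $S$ of resources from her strategy space and pays $\sum_{r\in S}c_r(\vec x)$, where $\vec x$ is the vector of all loads.

Such games need not have a pure Nash equilibrium, so it is natural to ask which cost functions guarantee one. Harks, Klimm and Matuschke~\cite{HKM21} answered this question for arbitrary strategy spaces. For unweighted players, their answer is the following family.

\begin{example}[Potential form]
A cost function has \emph{potential form} if there are functions $f_r$ and a symmetric matrix $\vec A$ such that
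\begin{equation}\label{eq:potential}
c_r(\vec x)=f_r(x_r)+\sum_{s\neq r}A_{rs}x_s\qquad\text{for every resource } r.
\end{equation}
Unweighted games with such costs have an exact potential. The main theorem of~\cite{HKM21} states that a set of cost functions that is closed under composition guarantees equilibria only if all its members have this form.
\end{example}

The counterexamples behind this theorem force a player to exchange several resources in one indivisible step. Such strategy spaces do not arise when players choose spanning trees, or the bases of any other matroid. For matroids, \cite{HKM21} gives a sufficient condition but no characterization. The next family shows that the answer must change.

\begin{example}[Pooled costs]
Partition the resources into pools, and let a resource $r$ in pool $B$ cost $b_r+f_B(\sum_{s\in B}x_s)$, where $f_B$ is nondecreasing and convex. If $|B|\geq 2$ and $f_B$ is not affine, these costs do not have potential form. Nevertheless, every unweighted matroid game with such costs has a pure Nash equilibrium (Lemma~\ref{lem:pooled-exists}).
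\end{example}

We show that, with convexity relaxed to the appropriate regularity condition, this is the only alternative to potential form.

\subsection{Our results}

We call a class $\X$ of strategy spaces \emph{admissible} if it contains the partition matroids with parts of size at most two. Examples are all matroids, the spanning trees of graphs, the $s$-$t$-paths of graphs, and all set systems. We call a set $\C$ of cost functions \emph{closed} if it is closed under composition and under the maps $\vec c\mapsto\lambda\vec c+\vec b$ with $\lambda>0$.

\begin{enumerate}
\item Theorem~\ref{thm:unweighted} decides, for every admissible $\X$ and every closed $\C$, whether all unweighted games have a pure Nash equilibrium. This holds exactly if all functions in $\C$ have potential form, or if all of them are pooled and $\X$ consists of generalized matroids. Thus, outside these two sets of cost functions, equilibria already fail to exist when every player only makes unconstrained binary choices. Moreover, a single strategy space in $\X$ that is not a generalized matroid restores the characterization of~\cite{HKM21}.
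\item Theorem~\ref{thm:weighted} gives the corresponding classification for weighted players and continuous costs. Here, passing to matroids adds no non-separable cost function at all.
\item Theorem~\ref{thm:discontinuous} proves the weighted characterization of~\cite{HKM21} without its continuity assumption and without any additional closure property.
\end{enumerate}

The first two results need more closure than~\cite{HKM21}, which assumes closure under composition only. In Section~\ref{sec:hypotheses} we show that Theorem~\ref{thm:unweighted} becomes false if constants may not be added, and that Theorem~\ref{thm:weighted} becomes false without continuity. Our classification does not cover non-separable singleton games.

The main tool is an amplifier. If the costs admit no potential, then one player can influence another more strongly than she is influenced in return. Chaining such situations gives a \emph{wire}, which transmits a binary decision with arbitrarily large force and arbitrarily small feedback. Wires turn small local tests into games without equilibria, and three such tests determine the cost function.

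\subsection{Related work}

Rosenthal~\cite{Ros73} proved that unweighted games with separable costs have an exact potential. Leyton-Brown and Tennenholtz~\cite{LT03} obtained equilibria for singleton games of potential form. For weighted games with continuous separable costs, Harks and Klimm~\cite{HK12} showed that only affine functions, or exponential functions with a common rate, guarantee equilibria. They also showed that monotonicity is the right condition for singleton games with two players, but does not suffice for three. Related characterizations are due to Gairing and Klimm~\cite{GK13} for player-specific costs and to Gopalakrishnan, Marden and Wierman~\cite{GMW14} for general cost-sharing rules. The two-player games in our Lemma~\ref{lem:sign} are variants of the constructions in~\cite{HK12,HKM21}.

Ackermann, R\"oglin and V\"ocking~\cite{ARV09} established equilibria in weighted and in player-specific matroid games with nondecreasing separable costs, and showed that the matroid property is maximal for these results. Weighted singleton games with nonincreasing costs are treated by Rozenfeld and Tennenholtz~\cite{RT06}. Further sufficient conditions for matroid games, with non-additive aggregation of costs, appear in~\cite{FLS17,Tak24}.

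Pooled costs are closely related to the integer-splittable games of Tran-Thanh et al.~\cite{TPC11} and the polymatroid games of Harks, Klimm and Peis~\cite{HKP18}. Our regularity condition is the one of~\cite{HKP18}, applied to the function $(k,t)\mapsto kf(k+t)$. Their theorem gives existence for matroids when the constants $b_r$ agree within each pool. To allow arbitrary constants, we combine a fixed point with an integrality argument, in the manner of Danilov, Koshevoy and Murota~\cite{DKM01}. The maximality results of~\cite{ARV09,HKP18} choose the cost functions to fit a given strategy space. In our setting, both are prescribed.

\section{Preliminaries}

Let $R$ be a finite set of resources. We write $\one_S$ for the incidence vector of $S\subseteq R$, and $\one_r=\one_{\{r\}}$ and $x(S)=\sum_{r\in S}x_r$. Each of finitely many players $i$ has a weight $w_i>0$ and a nonempty strategy space $X_i\subseteq 2^R$. A profile $(S_i)_i$ induces the load vector $\vec x=\sum_i w_i\one_{S_i}$, and player $i$ pays $\sum_{r\in S_i}c_r(\vec x)$. In~\cite{HKM21} this cost is multiplied by $w_i$, which has no strategic effect. An \emph{equilibrium} is a profile in which no player can lower her cost by changing her own strategy.

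In the \emph{unweighted} setting, all weights are $1$ and all load vectors are integral. In the \emph{weighted} setting, all positive weights are allowed. The value $c_r(\vec x)$ matters only if $x_r>0$, and all statements about $c_r$ refer to such vectors. We put $\Delta_s^w c_r(\vec x)=c_r(\vec x+w\one_s)-c_r(\vec x)$. A cost function $\vec c=(c_r)_{r\in R}$ is \emph{separable} if $c_r(\vec x)=f_r(x_r)$ for all $r$, and the $f_r$ are then its \emph{components}. A set of cost functions is separable if all its members are.

The \emph{composition} of $\vec c$ and $\vec c'$ is the function $(\vec x,\vec y)\mapsto(\vec c(\vec x),\vec c'(\vec y))$ on the disjoint union of their resource sets. A nonempty set $\C$ is \emph{closed} if it is closed under composition and contains $\lambda\vec c+\vec b$ for all $\vec c\in\C$, $\lambda>0$ and $\vec b\in\R^R$. All our games are built on compositions of copies of members of $\C$. We produce any desired background load with dummy players, each of whom has a single strategy consisting of one resource. If $\C$ is closed, a player can also be given a \emph{private resource} of any prescribed cost, namely a resource in a shifted copy in which nothing else is used.

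A \emph{binary partition matroid} consists of all sets that pick one element from each of some pairwise disjoint parts of size one or two. A class $\X$ of set systems, closed under renaming elements, is \emph{admissible} if it contains all binary partition matroids. The set $\C$ is \emph{consistent over $\X$} if every game with a cost function from $\C$ and strategy spaces from $\X$ has an equilibrium.

A finite set of integer vectors is \emph{M$^\natural$-convex} if it is the set of integer points of an integral polytope whose edges are all parallel to vectors of the form $\one_r$ or $\one_r-\one_s$. A set system is a \emph{generalized matroid} if its incidence vectors form an M$^\natural$-convex set. Equivalently, every edge $[\one_S,\one_{S'}]$ of its polytope satisfies $|S\setminus S'|\le1$ and $|S'\setminus S|\le1$. The bases of a matroid and the independent sets of a matroid are examples. We use three standard facts; see Murota~\cite[Chapters~4 and~6]{Mur03} and Fujishige~\cite{Fuj05}.
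\begin{itemize}
\item[(M1)] Let $X$ be a generalized matroid, $\Pa$ a partition of $R$, $\vec b\in\R^R$, and $\psi_B$ a convex function on $\{0,\dots,|B|\}$ for each $B\in\Pa$. As $S$ ranges over the minimizers of $b(S)+\sum_B\psi_B(|S\cap B|)$ in $X$, the vectors $(|S\cap B|)_{B\in\Pa}$ form an M$^\natural$-convex set.
\item[(M2)] Minkowski sums of M$^\natural$-convex sets are M$^\natural$-convex.
\item[(M3)] If the convex hull of an M$^\natural$-convex set meets a box with integer corners, then so does the set itself.
\end{itemize}

\section{Resource graph games with unweighted players}

\begin{definition}\label{def:pooled}
A cost function $\vec c$ is \emph{pooled} if there are a partition $\Pa$ of $R$, a vector $\vec b$, and functions $f_B:\Z_{\ge0}\to\R$ such that $c_r(\vec x)=b_r+f_B(x(B))$ for all $r\in B\in\Pa$, and such that, for each $k=1,\dots,|B|$,
\[
\mu_B(k,\ell):=kf_B(\ell)-(k-1)f_B(\ell-1)
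\]
is nondecreasing in $\ell\ge k$.
\end{definition}

Up to the constant $b_r$, the number $\mu_B(k,\ell)$ is what a player pays for adding a $k$-th resource from pool $B$ when this raises the load of the pool to $\ell$. The case $k=1$ says that $f_B$ is nondecreasing on the positive integers. Every nondecreasing convex function satisfies the condition for all $k$.

\begin{theorem}\label{thm:unweighted}
Let $\X$ be admissible and let $\C$ be closed. Then $\C$ is consistent over $\X$ for unweighted players if and only if one of the following statements holds:
\begin{enumerate}
\item Every $\vec c\in\C$ has potential form~\eqref{eq:potential}.
\item Every $\vec c\in\C$ is pooled, and every member of $\X$ is a generalized matroid.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:unweighted}: 1.\ or 2.\ $\Rightarrow$ Consistency}

Statement~1 implies consistency for arbitrary strategy spaces~\cite{HKM21}. The next lemma treats statement~2.

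\begin{lemma}\label{lem:pooled-exists}
Every unweighted game with a pooled cost function and generalized matroids as strategy spaces has an equilibrium.
\end{lemma}

\begin{proof}
For $\ell\ge k+1$ we have $\mu_B(k+1,\ell)-\mu_B(k,\ell)=f_B(\ell)-f_B(\ell-1)\ge0$. Put $\bar\mu_B(k,\ell)=\mu_B(\min\{k,\ell\},\ell)$ for integers $\ell\ge1$, put $\bar\mu_B(k,0)=f_B(1)$, and interpolate linearly in $\ell$. Then $\bar\mu_B$ is nondecreasing in both arguments. For $L\in\R_{\ge0}^{\Pa}$, define the surrogate cost
\[
\sigma_L(S)=b(S)+\sum_{B\in\Pa}\sum_{k=1}^{|S\cap B|}\bar\mu_B(k,L_B).
\]
Let $D(L)$ be the set of vectors $(\sum_i|S_i\cap B|)_{B}$ obtained when each player $i$ chooses a minimizer $S_i$ of $\sigma_L$ in $X_i$. By (M1) and (M2), $D(L)$ is M$^\natural$-convex.

Let $n$ be the number of players. On $\prod_B[0,n|B|+1]\times\prod_B[0,n|B|]$, consider the correspondence
\[
(L,y)\mapsto\prod_B\bigl[\lceil y_B\rceil,\lfloor y_B\rfloor+1\bigr]\times\operatorname{conv}D(L).
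\]
It has nonempty convex values and a closed graph, so it has a fixed point $(L,y)$ by Kakutani's theorem. Then $y\in\operatorname{conv}D(L)$, and $\lceil L_B\rceil-1\le y_B\le\lfloor L_B\rfloor$ for all $B$. By (M3), there is a profile $(S_i)_i$ of minimizers of $\sigma_L$ whose pool loads $\ell_B$ satisfy $\ell_B\le L_B\le\ell_B+1$.

Fix a player $i$ and put $t_B=\ell_B-|S_i\cap B|$. By telescoping, her true cost for a strategy $S$ is
\[
\sigma_L(S)+\sum_{B\in\Pa}\sum_{k=1}^{|S\cap B|}\bigl(\bar\mu_B(k,t_B+k)-\bar\mu_B(k,L_B)\bigr).
\]
A summand is nonpositive if $k\le|S_i\cap B|$ and nonnegative otherwise. Hence $S_i$ minimizes the double sum as well as $\sigma_L$, and it is a best response.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unweighted}: Consistency $\Rightarrow$ 1.\ or 2.}

Lemmas~\ref{lem:sign}--\ref{lem:attractor} hold in both the unweighted and the weighted setting, and we use them again in Section~\ref{sec:weighted}. In the unweighted setting, every weight below equals $1$.

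A \emph{port} is a pair $(r,T)$ with $r\in R$ and $T\subseteq R\setminus\{r\}$. Suppose that a player of weight $v$ uses $T$ and the total load is $\vec z\ge v\one_T$. Her \emph{marginal cost} for adding $r$ is
\[
M^v_{r,T}(\vec z)=c_r(\vec z+v\one_r)+\sum_{u\in T}\Delta^v_rc_u(\vec z).
\]

\begin{definition}
A \emph{contact from $w$ to $v$} consists of a function $\vec c\in\C$, a \emph{reader} of weight $v$ with port $(r,T)$, a \emph{writer} of weight $w$ with port $(s,T')$, and a load $\vec z\ge v\one_T+w\one_{T'}$. Its \emph{vector} is $(p,q)$, where
\[
p=M^v_{r,T}(\vec z+w\one_s)-M^v_{r,T}(\vec z),\qquad q=M^w_{s,T'}(\vec z+v\one_r)-M^w_{s,T'}(\vec z).
\]
The contact is \emph{plain} if $T=T'=\emptyset$. The set $\C$ is \emph{balanced} if all contacts satisfy $pq\ge0$ and, for all $v$ and $w$, the vectors of the contacts from $w$ to $v$ lie on one line through the origin.
\end{definition}

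We realize a contact on a copy of $\vec c$ in which the reader always uses $T$, the writer always uses $T'$, and dummy players supply the rest of $\vec z$. The reader is \emph{on} if she also uses $r$, and the writer is \emph{on} if she also uses $s$. Exchanging their roles gives a contact from $v$ to $w$ with vector $(q,p)$.

\begin{lemma}\label{lem:sign}
Let $\C$ be closed under composition. If $\C$ is consistent over an admissible class, then every contact satisfies $pq\ge0$. If $\C$ is consistent over the class of all set systems, then $\C$ is balanced.
\end{lemma}

\begin{proof}
Take finitely many contacts from $w$ to $v$, with vectors $(p_j,q_j)$, and signs $\sigma_j\in\{\pm1\}$. Realize each contact twice, on copies labeled $+1$ and $-1$, with one common reader and one common writer. The reader chooses $\xi\in\{\pm1\}$ and is on in copy $\xi$ of every contact. The writer chooses $\eta\in\{\pm1\}$ and is on in copy $\sigma_j\eta$ of contact $j$. Put $(P,Q)=\sum_j\sigma_j(p_j,q_j)$. Up to terms that do not depend on their own choices, the reader pays $\xi\eta P/2$ and the writer pays $\xi\eta Q/2$. If $PQ<0$, there is no equilibrium.

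With a single contact, the strategy spaces are binary partition matroids, which proves the first claim. For the second, note that two linearly independent vectors have an integer combination $(P,Q)$ with $PQ<0$.
\end{proof}

\begin{lemma}\label{lem:balanced}
If $\C$ is balanced, then every $\vec c\in\C$ has potential form.
\end{lemma}

\begin{proof}
We first show that $\Delta_s^w\Delta_r^vc_u(\vec z)=0$ whenever $u\neq r$ and $z_u>0$. By splitting $v$ and $w$ into equal parts and telescoping, we may assume $v,w\le z_u$. Consider the two contacts at load $\vec z$ with writer port $(s,\emptyset)$ and reader port $(r,\{u\})$ or $(r,\emptyset)$. Their vectors differ by $(\Delta_s^w\Delta_r^vc_u(\vec z),0)$. If this difference is nonzero, then $q=0$ for all contacts from $w$ to $v$. With writer port $(u,\emptyset)$ and reader port $(r,\emptyset)$, this gives $\Delta_r^vc_u(\vec y)=0$ for all $\vec y$ with $y_u\ge w$. Taking $\vec y=\vec z$ and $\vec y=\vec z+w\one_s$ yields a contradiction.

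Hence $\alpha_{ur}(v):=\Delta^v_rc_u(\vec z)$ does not depend on $\vec z$, and it is additive in $v$. A plain contact with the reader on $u$ and the writer on $r$ has vector $(\alpha_{ur}(w),\alpha_{ru}(v))$. For $v=w$, the vectors $(p,q)$ and $(q,p)$ are collinear and $pq\ge0$, so $p=q$. Thus $\alpha_{ur}=\alpha_{ru}$. Now $\alpha_{ur}(w)\alpha_{ur}(v)\ge0$ for all $v,w$, so the additive function $\alpha_{ur}$ is monotone and therefore linear. This gives~\eqref{eq:potential} with $A_{ur}=\alpha_{ur}(1)$ and $f_u(t)=c_u(t\one_u)$.
\end{proof}

These two lemmas recover the unweighted theorem of~\cite{HKM21}. Over a restricted class, however, a consistent set need not be balanced. We now show how to exploit a lack of balance.

A \emph{link} is a contact with $p\ne0$. Its \emph{sign} is the sign of $p$, and its \emph{gain} is $|p|/|q|\in(0,\infty]$. Let $I$ be the open interval between the two possible marginal costs of the reader. Let $O$ be the closed interval between the two possible marginal costs of the writer. Replacing $\vec c$ by $\lambda\vec c+\vec b$ turns these intervals into $\lambda I+b_r$ and $\lambda O+b_s$.

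\begin{definition}
A \emph{wire from $w$ to $v$} is a sequence of links $1,\dots,K$ in which the first writer has weight $w$, the last reader has weight $v$, and, for each $j<K$, the reader of link $j$ has the same weight as the writer of link $j+1$ and $O_{j+1}\subset I_j$. Its sign is the product of the signs of its links. We put $O=O_1$ and $I=I_K$.
\end{definition}

We realize the links of a wire on separate copies. For each $j<K$, a single player is both the reader of link $j$ and the writer of link $j+1$, and she must be on in exactly one of these roles. Her strategy space is a binary partition matroid. The first writer and the last reader remain to be specified. We call the wire \emph{high} if the marginal cost of the last reader is $\sup I$.

\begin{lemma}\label{lem:wire}
In every equilibrium, a positive wire is high if and only if its first writer is on, and a negative wire is high if and only if its first writer is off. Consequently, if there is a negative wire from $w$ to $w$ with $K\ge2$ and $O\subset I$, then $\C$ is not consistent over any admissible class.
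\end{lemma}

\begin{proof}
The marginal cost of the reader of link $j$ is an endpoint of $I_j$. Since $O_{j+1}\subset I_j$, she is on as the writer of link $j+1$ exactly if it is the upper endpoint. For a positive link $j$ this means that its writer is on, and for a negative link that its writer is off. The first claim follows by induction.

For the second, let one more player be both the last reader and the first writer, on in exactly one role. In an equilibrium, she is on as a writer if and only if the wire is high, that is, if and only if she is off as a writer. So no equilibrium exists.
\end{proof}

\begin{lemma}\label{lem:amplify}
Let $\C$ be closed and not balanced, and let all contacts satisfy $pq\ge0$. Then there is a weight $v_0$ with the following property. Let $w\le v_0$ be a weight, let $U$ and $V$ be nonempty bounded open intervals, and suppose that one of the following holds:
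\begin{itemize}
\item[(a)] Some plain link from $w$ to $w$ has $r\neq s$.
\item[(b)] $\C$ is separable with nondecreasing components, and $\sup V<\sup U$.
\item[(c)] $\C$ is separable with nonincreasing components, and $\inf V>\inf U$.
\end{itemize}
Then there is a positive wire from $w$ to $w$ with $K\ge2$, $O\subset U$ and $I=V$, whose first and last links are plain. If $\C$ is not separable, then (a) holds for some $w\le v_0$.
\end{lemma}

\begin{proof}
For some $v_0$ and $w_0$, two contacts from $w_0$ to $v_0$ have independent vectors $(p,q)$ and $(p',q')$. Since $pq\ge0$ and $p'q'\ge0$, we may assume $|pq'|>|qp'|$. The first contact is a link from $w_0$ to $v_0$. With the roles exchanged, the second is a link from $v_0$ to $w_0$. The product of their gains exceeds $1$. We call this pair the \emph{amplifier}.

Write $\alpha\to\beta$ if there is a link from $\alpha$ to $\beta$. The number $p$ of such a link is a signed sum of differences $\Delta_s^\alpha c_u(\vec x)$ with $x_u\ge\beta$, and one of these is nonzero. By telescoping, there is a plain link from $\alpha/k$ to $\beta'$ for all $k\in\N$ and all $\beta'\le\beta$. In the unweighted setting we use this only with $k=1$.

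If $\C$ is not separable, then $\Delta_s^\alpha c_r(\vec x)\ne0$ for some $r\neq s$ and $x_r>0$. The same telescoping gives (a) for $w=\alpha/k\le\min\{x_r,v_0\}$. In cases (b) and (c), the relation $w_0\to v_0$ yields a component with $f(x+w_0)\ne f(x)$ and $x\ge v_0$. By monotonicity, $f(x+jw)\neq f(x)$ for large $j$, so $w\to w$.

In all cases, we may therefore choose $k$ with $w_0/k\le w$ and form a sequence of links
\[
w\to w\to w_0/k\to v_0\to w_0\to v_0\to\dots\to v_0\to w_0\to w
\]
that repeats the amplifier many times and whose first and last links are plain. In case (a), let the first link have $r\ne s$. We traverse the sequence twice, so that the sign is positive.

Scale and shift the last link so that $I_K=V$. This fixes $O_K$, independently of the number of repetitions. Put $I_0=U$ and treat the links $j=1,\dots,K-1$ in turn. Scale link $j$ so that $O_j$ is only slightly shorter than $I_{j-1}$; if $O_j$ is a point, scale it so that $I_j$ is as long as we like. Then shift it so that $O_j\subset I_{j-1}$. With enough repetitions of the amplifier, $I_{K-1}$ becomes arbitrarily long.

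It remains to achieve $O_K\subset I_{K-1}$. In case (a), we change $b_r$ in the first link, which moves $I_1$ but not $O_1$, and we shift links $2,\dots,K-1$ along with it. In case (b), every link has $r=s$ and $\max O_j=\sup I_j$, as both equal the cost when reader and writer are on. We shift each link so that $\max O_j$ lies just below $\sup I_{j-1}$. Then $\sup I_{K-1}$ is arbitrarily close to $\sup U$, and hence exceeds $\max O_K=\sup V$. Case (c) is the mirror image.
\end{proof}

Our first application of wires restricts the strategy spaces.

\begin{lemma}\label{lem:nonmatroid}
Let $\C$ be closed, not balanced, and consistent over an admissible class $\X$. Suppose that $\C$ is not separable, or that all its components are nondecreasing, or that all are nonincreasing. Then every member of $\X$ is a generalized matroid.
\end{lemma}

\begin{proof}
Otherwise, the polytope of some $X\in\X$ has an edge $[\one_S,\one_{S'}]$ with distinct elements $e,e'\in S'\setminus S$. Choose $\vec b$ such that $S$ and $S'$ are the only minimizers of $b(\cdot)$ in $X$. Adding a small multiple of $\one_e-\one_{e'}$ preserves this, so we may assume $b_e\neq b_{e'}$. After scaling, every other member of $X$ has value greater than $b(S)+2$.

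Put $U=(b_{e'}-1,b_{e'}+1)$ and $V=(b_e-1,b_e+1)$. Lemmas~\ref{lem:sign} and~\ref{lem:amplify} provide a positive wire with $O\subset U$ and $I=V$, after exchanging the names of $e$ and $e'$ if case (b) or (c) requires it. Let one player with strategy space $X$ be its first writer and its last reader. Here $e'$ is the writer's resource, $e$ is the reader's resource, and every other element $u$ is a private resource of cost $b_u$.

For this player, $e$ costs $b_e\pm1$, and the cost of $e'$ differs from $b_{e'}$ by less than $1$. Her unique best response is thus $S$ if the wire is high and $S'$ otherwise. In an equilibrium, however, the wire is high exactly if she uses $e'$. So there is no equilibrium.
\end{proof}

The second application restricts the cost functions. It rests on the following notion.

\begin{definition}
A \emph{test game} for $\vec c$ has a fixed background load and finitely many players. Each player holds a fixed set of resources and may take any subset of some further resources, her \emph{options}. Each option carries a real \emph{reward}, which is subtracted from her cost if she takes it. An \emph{attractor} is a test game with two distinguished options of different players, the \emph{input} and the \emph{output}, that has the following property. If the input is frozen as taken, then the output is taken in every equilibrium of the remaining game. If the input is frozen as not taken, then the output is taken in no equilibrium of the remaining game.
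\end{definition}

\begin{lemma}\label{lem:attractor}
Let $\C$ be closed, and let some $\vec c\in\C$ have an attractor in which the owners of the output and the input have weights $w$ and $v$. Suppose that for all nonempty bounded open intervals $U,V$ there is a positive wire from $w$ to $v$ with $O\subset U$ and $V\subseteq I$. Then $\C$ is not consistent over any admissible class.
\end{lemma}

\begin{proof}
The test game is finite. It therefore remains an attractor when the reward of the output varies in a sufficiently small open interval $U$. Let $V$ contain all possible marginal costs of the input, and take a wire for $U$ and $V$.

We turn each option into a part of size two. The alternative to the output is to be on as the first writer of the wire. The alternative to the input is to be on as the last reader. The alternative to any other option is a private resource whose cost equals the reward. All strategy spaces are then binary partition matroids.

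Consider an equilibrium. Since $V\subseteq I$, the input is taken if and only if the wire is high. By Lemma~\ref{lem:wire}, this happens if and only if the output is not taken. On the other hand, the profile induces an equilibrium of the test game with frozen input, in which the reward of the output lies in $O\subset U$. So the input is taken if and only if the output is taken, a contradiction.
\end{proof}

We now return to unit weights and study a single function $\vec c$ without attractors. We omit weights from the notation and put
\[
M_r=M_{r,\emptyset},\qquad a_{rs}(\vec z)=M_r(\vec z+\one_s)-M_r(\vec z),\qquad J_{rs}=a_{rs}+a_{sr}.
\]
For $r\ne s$, the definitions give
\begin{equation}\label{eq:held}
M_{s,\{r\}}(\vec z+\one_r)=M_s(\vec z+\one_r)+a_{rs}(\vec z)=M_s(\vec z)+J_{rs}(\vec z).
\end{equation}

\begin{lemma}\label{lem:tests}
Suppose that $\vec c$ has no attractor with unit weights. Then the following hold for all $\vec z$, all $r\neq s$, and every port $(t,T)$, where $t\in\{r,s\}$ is allowed.
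\begin{itemize}
\item[(i)] $M_{t,T}$ is nondecreasing in every coordinate.
\item[(ii)] $a_{st}(\vec z)\ge\min\{a_{rt}(\vec z),J_{rs}(\vec z)\}$.
\item[(iii)] If $\vec z\ge\one_T$ and $J_{rs}(\vec z)>a_{st}(\vec z)$, then $M_{t,T}(\vec z+\one_r)\ge M_{t,T}(\vec z+\one_s)$.
\end{itemize}
\end{lemma}

\begin{proof}
From each possible violation we build an attractor with two players. The load is $\vec z$ when no option is taken, and omitted arguments equal $\vec z$.

(i) Suppose $M_{t,T}(\vec z+\one_u)<\tau<M_{t,T}(\vec z)$. One player has the input $u$. The other holds $T$ and has the output $t$ with reward $\tau$. This is an attractor. In particular, all $a_{rs}$ are nonnegative.

(ii) Suppose $a_{st}<\sigma<\rho<\min\{a_{rt},J_{rs}\}$. One player has the input $t$. The other has the option $r$ with reward $M_r+\rho$ and the output $s$ with reward $M_s+\sigma$. Without the input, her net costs for $\emptyset,\{r\},\{s\},\{r,s\}$ are $0,\,-\rho,\,-\sigma,\,J_{rs}-\rho-\sigma$, so she chooses $\{r\}$. With the input, $\{r\}$ costs $a_{rt}-\rho>0$ and $\{s\}$ costs $a_{st}-\sigma<0$. Then every best response contains $s$.

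(iii) Suppose $a_{st}<\sigma<J_{rs}$ and $M_{t,T}(\vec z+\one_r)<\tau<M_{t,T}(\vec z+\one_s)$. Player~1 has the input $r$ and the option $s$ with reward $M_s+\sigma$. Player~2 holds $T$ and has the output $t$ with reward $\tau$. Without the input, player~1 takes $s$ whatever player~2 does, so player~2 declines $t$. With the input, suppose that player~2 declines $t$. By~\eqref{eq:held}, player~1 then declines $s$. But now player~2 strictly prefers to take $t$. So $t$ is taken in every equilibrium.
\end{proof}

\begin{lemma}\label{lem:pooled}
If $\vec c$ has no attractor with unit weights, then $\vec c$ is pooled.
\end{lemma}

\begin{proof}
We apply statements (i)--(iii) of Lemma~\ref{lem:tests} in four steps.

\paragraph{Step 1: The structure at a fixed load.}
Fix $\vec z$, and let $r\neq s$ with $a_{rs}>0$. Then $J_{rs}>a_{sr}$. Statement (iii) for the port $(r,\emptyset)$ gives $a_{rr}\ge a_{rs}$, and (ii) with $t=r$ gives $a_{sr}\ge a_{rr}$. In particular $a_{sr}>0$, so the same argument applies with $r$ and $s$ exchanged. Hence
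\[
a_{rr}=a_{rs}=a_{sr}=a_{ss}>0.
\]
It follows that the matrix $(a_{rs})$ is symmetric and that $a_{rr}\ge a_{rs}$ for all $r,s$. Write $r\sim_{\vec z}s$ if $r=s$ or $a_{rs}(\vec z)>0$. By (ii), this is an equivalence relation.

\paragraph{Step 2: Changing the load.}
Let $r\ne s$ and $r\sim_{\vec z}s$. By (i) and~\eqref{eq:held}, we have $a_{st}(\vec z)+J_{rs}(\vec z+\one_t)\ge J_{rs}(\vec z)$ for every $t$. Since $a_{st}(\vec z)\le a_{ss}(\vec z)=J_{rs}(\vec z)/2$, we obtain $r\sim_{\vec z+\one_t}s$. Thus the relation only grows with $\vec z$.

Moreover, $J_{rs}(\vec z)$ exceeds both $a_{st}(\vec z)$ and $a_{rt}(\vec z)$. So (iii) applies in both directions and gives $M_{t,T}(\vec z+\one_r)=M_{t,T}(\vec z+\one_s)$. If $z_r\ge1$ and $t\neq r$, we subtract the equations for $T=\{r\}$ and $T=\emptyset$. By~\eqref{eq:held}, this yields
\begin{equation}\label{eq:swap}
a_{rt}(\vec z)=a_{rt}(\vec z-\one_r+\one_s).
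\end{equation}

\paragraph{Step 3: The pools.}
Choose $\vec z^*$ so large that $\sim_{\vec z^*}$ contains all the relations $\sim_{\vec z}$, and let $\Pa$ consist of its classes. Fix $B\in\Pa$. For $r\in B$ and $s\notin B$ we have $a_{rs}\equiv0$, so it suffices to consider loads and indices in $B$. We claim that $a_{rs}(\vec z)$ depends only on $z(B)$, and not on $r,s\in B$. This is trivial for $|B|=1$, so let $|B|\ge2$.

Let $Z$ be the set of loads at which all elements of $B$ are equivalent. It contains $\vec z^*$ and is closed upwards. By~\eqref{eq:swap} and transitivity, it is also closed under moving a unit of load from one resource of $B$ to another. So it contains every $\vec z$ with $z(B)\ge z^*(B)$. At these loads, all entries $a_{rs}(\vec z)$ have a common value $d(\vec z)$.

Now let $\vec z$ be any load for which the common values $d(\vec z+\one_r)$ exist for all $r\in B$. Expanding $M_r(\vec z+\one_r+\one_s)-M_r(\vec z)$ in both orders gives
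\[
a_{rr}(\vec z)-a_{rs}(\vec z)=d(\vec z+\one_s)-d(\vec z+\one_r).
\]
The left side is nonnegative, and the right side changes sign when $r$ and $s$ are exchanged. So both sides vanish. By downward induction on $z(B)$, the common value $d(\vec z)$ exists for every $\vec z$. We also obtain $d(\vec z+\one_r)=d(\vec z+\one_s)$ for all $\vec z$, which proves the claim.

\paragraph{Step 4: Regularity.}
Summing differences gives $c_r(\vec x)=b_r+f_B(x(B))$ for $r\in B$, with $b_r=M_r(\vec 0)$ and a suitable function $f_B$. Let $T\subseteq B\setminus\{r\}$ with $|T|=k-1$, and let $\vec z\geq\one_T$ with $z(B)=\ell-1$. Then $M_{r,T}(\vec z)=b_r+\mu_B(k,\ell)$. By (i), this is nondecreasing in $\ell\ge k$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:unweighted}. Let $\C$ be consistent over $\X$. If $\C$ is balanced, then statement~1 holds by Lemma~\ref{lem:balanced}. Otherwise $\C$ is not separable, because separable costs and unit weights give $p=q$ for every contact. By Lemma~\ref{lem:nonmatroid}, all members of $\X$ are generalized matroids. By Lemmas~\ref{lem:sign}, \ref{lem:amplify}(a) and~\ref{lem:attractor}, no member of $\C$ has an attractor. Lemma~\ref{lem:pooled} now gives statement~2. \qed

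\section{Resource graph games with weighted players}\label{sec:weighted}

\begin{theorem}\label{thm:weighted}
Let $\X$ be admissible and let $\C$ be a closed set of continuous cost functions. Then $\C$ is consistent over $\X$ for weighted players if and only if one of the following statements holds:
\begin{enumerate}
\item Every $\vec c\in\C$ has the form $\vec c(\vec x)=\vec A\vec x+\vec b$ with $\vec A$ symmetric.
\item There is $\phi\in\R$ such that every $\vec c\in\C$ has the form $c_r(\vec x)=a_re^{\phi x_r}+b_r$.
\item $\C$ is separable with nondecreasing components, and $\X$ consists of generalized matroids.
\item $\C$ is separable with nonincreasing components, and $\X$ consists of generalized matroids.
\end{enumerate}
\end{theorem}

For arbitrary strategy spaces, neither continuity nor the additional closure is needed.

\begin{theorem}\label{thm:discontinuous}
Let $\C$ be any set of cost functions that is closed under composition. Then $\C$ is consistent over the class of all set systems for weighted players if and only if statement~1 or statement~2 of Theorem~\ref{thm:weighted} holds.
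\end{theorem}

\subsection{Proof of Theorems~\ref{thm:weighted} and~\ref{thm:discontinuous}: Sufficiency}

Statements~1 and~2 imply consistency for arbitrary strategy spaces~\cite{HKM21,HK12}. For statements~3 and~4, we adapt the known arguments of~\cite{ARV09,RT06} to generalized matroids.

\begin{lemma}\label{lem:monotone}
A weighted game on generalized matroids with separable costs has an equilibrium if all components are nondecreasing or all are nonincreasing.
\end{lemma}

\begin{proof}
When the other players are fixed, the cost of a player is linear in her incidence vector. So she can improve only if she can improve along an edge of her polytope. In such a move she exits one resource and enters another, where a missing resource is replaced by a fictitious one of cost $0$. The exit cost, taken before the move, exceeds the entry cost, taken after it.

If there is no equilibrium, then some of these moves form a cycle. Along the cycle, every resource is entered as often as it is exited. If its load changes at all, then some entry ends at its maximum load and some exit starts there. For nondecreasing components, the largest exit cost of each resource is therefore at most its largest entry cost. This is impossible, because the move with the largest entry cost overall has a larger exit cost. For nonincreasing components, the smallest exit cost of each resource is at most its smallest entry cost. This is impossible, because the move with the smallest exit cost overall has a smaller entry cost.
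\end{proof}

\subsection{Proof of Theorem~\ref{thm:discontinuous}: Necessity}

By Lemma~\ref{lem:sign}, it suffices to prove the following lemma. It makes no regularity assumption. We put $E_0(t)=t$ and $E_\phi(t)=e^{\phi t}$ for $\phi\ne0$.

\begin{lemma}\label{lem:functional}
In the weighted setting, every balanced set $\C$ satisfies statement~1 or statement~2 of Theorem~\ref{thm:weighted}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:balanced}, every member of $\C$ has potential form. Let $\F$ consist of all functions $f_r:(0,\infty)\to\R$ that occur in these representations, together with $E_0$ if some coefficient $A_{rs}$ with $r\neq s$ is nonzero. It suffices to find $\phi$ such that every $f\in\F$ has the form $aE_\phi+b$, because $E_0\in\F$ then forces $\phi=0$.

Write $\nabla_wf(t)=f(t)-f(t-w)$, and fix $v,w>0$. The vectors
\[
\bigl(\nabla_wf(t),\nabla_vf(t)\bigr),\qquad f\in\F,\quad t\ge v+w,
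\]
are multiples of the vectors of plain contacts from $w$ to $v$. So they lie on one line through the origin, and their two entries never have opposite signs.

We may assume that some $f_0\in\F$ is not constant. By subdividing an interval with different values at its ends, we find $v$ and $t_0\ge3v$ with $\nabla_vf_0(t_0)\neq0$. We keep this $v$ fixed. Collinearity for $w=2v$ shows that $\nabla_vf_0(t-v)=\nabla_{2v}f_0(t)-\nabla_vf_0(t)$ is a fixed multiple of $\nabla_vf_0(t)$ for $t\ge3v$. Hence $\nabla_vf_0(t_0+kv)\ne0$ for all $k\in\N$. For every $w>0$, there is therefore a number $\kappa(w)\ge0$ with
\begin{equation}\label{eq:kappa}
\nabla_wf(t)=\kappa(w)\nabla_vf(t)\qquad(f\in\F,\ t\ge v+w).
\end{equation}
Put $\rho(w)=\kappa(w+v)-\kappa(w)$. Subtracting two instances of~\eqref{eq:kappa} gives
\begin{equation}\label{eq:rho}
\nabla_vf(t-w)=\rho(w)\nabla_vf(t)\qquad(f\in\F,\ t\ge 2v+w).
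\end{equation}
We evaluate these identities for $f_0$ at $t=t_0+kv$ with $k$ large, and obtain
\[
\rho(w+w')=\rho(w)\rho(w'),\qquad \kappa(w+w')=\kappa(w)+\rho(w)\kappa(w'),\qquad\rho(v)\neq0.
\]
The first and third relations imply $\rho>0$. Computing $\kappa(w+v)$ in both orders and using $\kappa(v)=1$ gives
\[
1-\rho(w)=(1-\rho(v))\,\kappa(w).
\]
So the additive function $\log\rho$ has constant sign, and $\rho(w)=e^{-\phi w}$ for some $\phi$. If $\phi\ne0$, then $\kappa(w)=(1-e^{-\phi w})/(1-e^{-\phi v})$. If $\phi=0$, then $\kappa$ is additive and nonnegative, so $\kappa(w)=w/v$. In both cases $\kappa>0$, and $E_\phi$ satisfies~\eqref{eq:kappa} and~\eqref{eq:rho}.

Let $f\in\F$. By~\eqref{eq:rho}, there is $a$ such that $g=f-aE_\phi$ has $\nabla_vg(t)=0$ for all $t\ge2v$. By~\eqref{eq:kappa}, $g$ is constant on $[v,\infty)$. For $0<x<v$, equation~\eqref{eq:kappa} with $w=x$ and $t=v+x$ reads $0=\kappa(x)(g(v+x)-g(x))$. Thus $g$ is constant on $(0,\infty)$.
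\end{proof}

\subsection{Proof of Theorem~\ref{thm:weighted}: Necessity}

Let $\C$ be a closed set of continuous functions that is consistent over $\X$. If $\C$ is balanced, then Lemma~\ref{lem:functional} applies. So we assume throughout this subsection that $\C$ is not balanced. By Lemma~\ref{lem:sign}, all contacts satisfy $pq\ge0$. The next three lemmas show that $\C$ is separable and that its components are monotone in a common direction. Lemma~\ref{lem:nonmatroid} then yields statement~3 or~4.

\begin{lemma}
The set $\C$ is separable.
\end{lemma}

\begin{proof}
Suppose not. Then Lemma~\ref{lem:amplify}(a) applies to some weight $w$ and some plain link with data $\vec c$, $\vec z$ and $r\neq s$. Consider the unweighted cost function $\tilde{\vec c}(\vec x)=\vec c(\vec z+w\vec x)$. An attractor for $\tilde{\vec c}$ is an attractor for $\vec c$ with all weights equal to $w$, which Lemma~\ref{lem:attractor} excludes. So $\tilde{\vec c}$ is pooled by Lemma~\ref{lem:pooled}.

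Since $\tilde c_r(\one_r+\one_s)\neq\tilde c_r(\one_r)$, the resources $r$ and $s$ lie in a common pool $B$, and $f_B(2)>f_B(1)$. Definition~\ref{def:pooled} with $k=2$ says that each increment of $f_B$ is at least half the preceding one. Hence $h(\ell)=c_r(\vec z+\ell w\one_r)$ is strictly increasing on the positive integers.

Consider the test game with background load $\vec z$ and three players, each with the single option $r$. The first has weight $2w$ and owns the input. The second has weight $3w$ and a reward in $(h(4),h(5))$. The third has weight $w$ and owns the output, with a reward in $(h(3),h(4))$. Without the input, the second player takes $r$, so the third declines. With the input, the second player declines, so the third takes $r$. This is an attractor.

Since $h(3)>h(2)$, there is a positive link from $w$ to $2w$. We can scale and shift it so that its interval $I$ contains any given bounded interval, and then append it to a wire from Lemma~\ref{lem:amplify}(a). Lemma~\ref{lem:attractor} now contradicts consistency.
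\end{proof}

The next lemma is essentially the monotonicity lemma of~\cite{HK12}. It is the only place where we use continuity.

\begin{lemma}
Every component of a member of $\C$ is monotone.
\end{lemma}

\begin{proof}
Otherwise, a component $f$ has points $0<x<y<t$ such that $f(y)$ is larger than both $f(x)$ and $f(t)$, or smaller than both. The two cases are symmetric, so assume the first. Replace $y$ by the largest maximizer of $f$ on $[x,t]$. By continuity, there is $t'\in(y,y+x]$ with $f(x)<f(t')<f(y)$. The plain contact on this resource with $v=t'-y$, $w=t'-x$ and load $x+y-t'$ has $p=f(t')-f(x)>0$ and $q=f(t')-f(y)<0$. This contradicts $pq\ge0$.
\end{proof}

\begin{lemma}
Either all components of members of $\C$ are nondecreasing, or all are nonincreasing.
\end{lemma}

\begin{proof}
Suppose that $f$ and $g$ are nonconstant components, with $f$ nondecreasing and $g$ nonincreasing. Since resources may be left unused, we may assume that $\C$ contains every separable function assembled from its components. Let $\C_+$ and $\C_-$ be the closed subsets whose components are all nondecreasing and all nonincreasing, respectively. In each of three cases, we construct a negative wire with $O\subset I$, contradicting Lemma~\ref{lem:wire}.

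\paragraph{Case 1: $\C_+$ is not balanced.}
Choose $w$ so small that Lemma~\ref{lem:amplify}(b) applies to $\C_+$, and so that $f(x'+w)>f(x')$ and $g(x+w)<g(x)$ for some $x,x'\ge2w$. The function $g$ at load $x-w$ gives a negative link from $2w$ to $w$ with
\[
I_g=\bigl(g(x+2w),\,g(x)\bigr),\qquad O_g=\bigl[g(x+2w),\,g(x+w)\bigr].
\]
Note that $\max O_g<\sup I_g$. The function $f$ at load $x'-2w$ gives a positive link from $w$ to $2w$. Scale and shift this link so that $O_g\subset I_f$ and $\sup I_f<\sup I_g$. Since $\max O_f=\sup I_f$, there is a bounded open interval $V\supset O_f$ with $\sup V<\sup I_g$. Take the positive wire of Lemma~\ref{lem:amplify}(b) for $U=I_g$ and $V$. Appending the link of $f$ and then the link of $g$ gives the desired wire.

\paragraph{Case 2: $\C_-$ is not balanced.}
This is the mirror image of Case~1. We exchange $f$ and $g$, exchange upper and lower endpoints, and use Lemma~\ref{lem:amplify}(c). Again, exactly one of the two appended links is negative.

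\paragraph{Case 3: Both $\C_+$ and $\C_-$ are balanced.}
By Lemma~\ref{lem:functional}, the components of $\C_\pm$ have the form $aE_{\phi_\pm}+b$. We have $\phi_+\neq\phi_-$, because otherwise $\C$ would be balanced. Put
\[
\kappa_\pm(v)=\int_0^ve^{-\phi_\pm t}\,dt\Big/\int_0^1e^{-\phi_\pm t}\,dt.
\]
We use plain links built on scaled and shifted copies of $f$ and $g$. They exist between any two weights $w$ and $v$, and have gain $\kappa_+(w)/\kappa_+(v)$ and $\kappa_-(w)/\kappa_-(v)$, respectively. The intervals $O$ and $I$ share their upper endpoint in a link of $f$, and their lower endpoint in a link of $g$.

Call a sequence of such links with matching weights \emph{tight} if $O_{j+1}$ equals the closure $\bar I_j$ for all $j<K$. Let $\Gamma$ be the set of increasing affine maps $\gamma$ for which some tight sequence from weight $1$ to weight $1$ has $O_1=[0,1]$ and $\bar I_K=\gamma([0,1])$. Tight sequences can be scaled, shifted, concatenated and reversed, so $\Gamma$ is a group. A link of $f$ from $1$ to $v$, followed by a link of $g$ from $v$ to $1$, shows that $\Gamma$ contains
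\[
\gamma_v(t)=1+\frac{\kappa_-(v)\,t-1}{\kappa_+(v)}.
\]
As $v\to0$, the slope $\kappa_-(v)/\kappa_+(v)$ tends to a limit different from $1$, because $\phi_+\neq\phi_-$. The fixed point $(\kappa_+(v)-1)/(\kappa_+(v)-\kappa_-(v))$ tends to infinity in absolute value. So $\Gamma$ contains two maps with slopes different from $1$ and distinct fixed points. Their commutator is a nontrivial translation. Conjugating it by powers of one of these maps gives arbitrarily short translations, so the translations in $\Gamma$ are dense among all translations. Composing a map of slope greater than $1$ with a suitable translation, we obtain a tight sequence with $O_1=[0,1]\subset I_K$.

A link of $g$ from $1$ to $1$ is negative and has $\bar I=O$. By appending it if necessary, we make the sign of the sequence negative. Finally, we rescale and shift links $2,\dots,K$ in turn, so that $O_{j+1}$ is $\bar I_j$ shrunk about its midpoint by the factor $1-\varepsilon$. For small $\varepsilon>0$, the result is a negative wire with $O\subset I$.
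\end{proof}

This completes the proof of Theorem~\ref{thm:weighted}. \qed

\medskip
For separable costs, the sets $T$ and $T'$ play no role, so every player in Lemmas~\ref{lem:sign} and~\ref{lem:wire} can be taken to choose a single resource. Hence the four conditions on $\C$ in Theorem~\ref{thm:weighted} also characterize the closed sets of continuous separable functions that are consistent for weighted singleton games.

\section{The role of the hypotheses}\label{sec:hypotheses}

We close with three examples that mark the limits of the classification.

\begin{example}[Constants are needed in Theorem~\ref{thm:unweighted}]
Let $c_1(\vec x)=c_2(\vec x)=-2^{-(x_1+x_2)}$ and $c_3(\vec x)=1/x_3$. This function is not pooled and does not have potential form. We claim that the compositions of its positive multiples are nevertheless consistent for unweighted players choosing bases of matroids.

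Let $R'$ consist of the first two resources of all copies. The costs on $R'$ are pooled, with $\mu_B(1,\ell)<0$ and $\mu_B(2,\ell)=0$. All other costs are positive. So exchanging a resource outside $R'$ for one inside is always a strict improvement. Every best response is therefore the union of a basis of the restriction to $R'$ and a basis of the contraction of $R'$. The game on the restrictions has an equilibrium by Lemma~\ref{lem:pooled-exists}, and the game on the contractions has one by~\cite{Ros73}. Together they form an equilibrium.
\end{example}

\begin{example}[Continuity is needed in Theorem~\ref{thm:weighted}]
Let $f(1)=-1$ and $f(t)=0$ for $t\neq1$. The separable functions with components $\lambda f+b$, $\lambda>0$, form a closed set that satisfies none of the four statements. Yet this set is consistent for weighted players on generalized matroids.

As in Lemma~\ref{lem:monotone}, it suffices to show that along a cycle of moves, the largest exit cost of each resource is at most its largest entry cost. This is clear if some entry ends at a load other than $1$. Otherwise, any two cyclically consecutive entries are separated by an exit. As there are equally many of both, they alternate, and every exit starts at load $1$.
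\end{example}

\begin{example}[Admissibility is needed in Theorem~\ref{thm:unweighted}]
For an arbitrary function $\Phi$, let $c_r(\vec x)=\Phi(\vec x)-\Phi(\vec x-\one_r)$. These cost functions form a closed set, and $\Phi$ is an exact potential of every unweighted singleton game with such costs. In general, they are neither pooled nor of potential form.
\end{example}

Two questions remain open. We do not know whether closure under scaling can be dropped from Theorems~\ref{thm:unweighted} and~\ref{thm:weighted}, and we have no characterization of the non-separable costs that are consistent for singleton games.

\begin{thebibliography}{99}

\bibitem{ARV09} H.~Ackermann, H.~R\"oglin, and B.~V\"ocking. Pure Nash equilibria in player-specific and weighted congestion games. \emph{Theoret. Comput. Sci.}, 410(17):1552--1563, 2009.

\bibitem{DKM01} V.~Danilov, G.~Koshevoy, and K.~Murota. Discrete convexity and equilibria in economies with indivisible goods and money. \emph{Math. Social Sci.}, 41(3):251--273, 2001.

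\bibitem{FLS17} M.~Feldotto, L.~Leder, and A.~Skopalik. Congestion games with complementarities. arXiv:1701.07304, 2017.

\bibitem{Fuj05} S.~Fujishige. \emph{Submodular Functions and Optimization}. Elsevier, second edition, 2005.

\bibitem{GK13} M.~Gairing and M.~Klimm. Congestion games with player-specific costs revisited. In \emph{Proc. SAGT}, 2013.

\bibitem{GMW14} R.~Gopalakrishnan, J.~R. Marden, and A.~Wierman. Potential games are necessary to ensure pure Nash equilibria in cost sharing games. \emph{Math. Oper. Res.}, 39(4):1252--1296, 2014.

\bibitem{HK12} T.~Harks and M.~Klimm. On the existence of pure Nash equilibria in weighted congestion games. \emph{Math. Oper. Res.}, 37(3):419--436, 2012.

\bibitem{HKM21} T.~Harks, M.~Klimm, and J.~Matuschke. Pure Nash equilibria in resource graph games. \emph{J. Artificial Intelligence Res.}, 72:185--213, 2021. arXiv:2007.09017.

\bibitem{HKP18} T.~Harks, M.~Klimm, and B.~Peis. Sensitivity analysis for convex separable optimization over integral polymatroids. \emph{SIAM J. Optim.}, 28(3):2222--2245, 2018. arXiv:1611.05372.

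\bibitem{JCL17} A.~X. Jiang, H.~Chan, and K.~Leyton-Brown. Resource graph games: A compact representation for games with structured strategy spaces. In \emph{Proc. AAAI}, 2017.

\bibitem{LT03} K.~Leyton-Brown and M.~Tennenholtz. Local-effect games. In \emph{Proc. IJCAI}, 2003.

\bibitem{Mur03} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem{Ros73} R.~W. Rosenthal. A class of games possessing pure-strategy Nash equilibria. \emph{Internat. J. Game Theory}, 2:65--67, 1973.

\bibitem{RT06} O.~Rozenfeld and M.~Tennenholtz. Strong and correlated strong equilibria in monotone congestion games. In \emph{Proc. WINE}, 2006.

\bibitem{Tak24} K.~Takazawa. Pure Nash equilibria in weighted congestion games with complementarities and beyond. arXiv:2401.03861, 2024.

\bibitem{TPC11} L.~Tran-Thanh, M.~Polukarov, A.~Chapman, A.~Rogers, and N.~R. Jennings. On the existence of pure strategy Nash equilibria in integer-splittable weighted congestion games. In \emph{Proc. SAGT}, 2011.

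\end{thebibliography}

\end{document}
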